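\documentclass{article}
\usepackage{amsmath,amssymb,geometry,cite}

\begin{document}

\title{Condensation of the ideal Dunkl-Bose gas in a gravitational field beyond the semi-classical approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ideal Dunkl-Bose gas above a hard floor in uniform gravity is studied with its exact Airy spectrum, in a periodic container of width $L$. In three dimensions we prove that the critical temperature increases strictly with the Wigner parameter, for every particle number $N$ and every width. In two dimensions this holds if and only if $L\le L_*$, where $L_*$ is independent of $N$ and lies between $4.7$ and $12$ gravitational lengths. In wide two-dimensional containers the semi-classical trend is reversed. We also obtain the critical temperature and the condensate fraction at large $N$, uniformly in $L\ge1$. The semi-classical critical temperature is asymptotically correct exactly when $L^2(\ln N)^{5/3}\ll N$ in three dimensions, and when $L^3\ll N$ in two.
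\end{abstract}

\section{Introduction}

Bose-Einstein condensation (BEC), the macroscopic filling of the lowest level of a cold Bose gas, was predicted in 1925 \cite{Einstein} and realized in atomic vapors seventy years later \cite{Cornell,Ketterle}. Such vapors are finite and confined, so the theory has to account for an external potential and for its discrete levels.

Gravity is among the oldest examples. Gersch \cite{Gersch} treated the ideal gas in a uniform field, and Liu et al.\ \cite{Liu} and Du et al.\ \cite{Du} gave semi-classical condensation temperatures. Van den Berg and Lewis \cite{BL} analyzed a scaled weak field rigorously and found that the two-dimensional condensate has a complicated structure. In very anisotropic containers, a band of low levels can produce a second critical density \cite{Berg,BZ}. Cavalcanti et al.\ \cite{Cavalcanti} showed that the lowest Airy band destroys BEC in two and three dimensions if the container becomes infinitely wide at fixed field. Bhaduri and van Dijk \cite{Bhaduri} compared quantum and semi-classical results numerically. These works all concern undeformed bosons.

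The deformation considered here originates in the work of Wigner \cite{Wigner} and Yang \cite{Yang} on commutation relations. It is built on the Dunkl derivative \cite{Dunkl}
\begin{equation}
D_x=\frac{d}{dx}+\frac{\theta}{x}(1-\hat R),\qquad \theta>-\tfrac12 ,
\end{equation}
where $\hat R$ is the reflection and $\theta$ is the Wigner parameter. The resulting statistics was developed in \cite{Ubriaco,Merabtine}. Hamil and L\"utf\"uo\u{g}lu \cite{HL} applied it to a gas under gravity in $d=2,3$ dimensions. For the ratio of the Dunkl and Bose critical temperatures they found
\begin{equation}
\frac{T_c^D}{T_c^B}=\left[2^{1-s}+(1-2^{1-s})(1+2\theta)^{1-s}\right]^{-1/s},\qquad s=1+\frac d2, \label{HL}
\end{equation}
and they concluded that $T_c^D$ grows with $\theta$. Later papers covered power-law traps \cite{Hocine1}, harmonic traps with a first finite-size correction \cite{Hocine2}, and harmonic traps in any dimension \cite{Benarous}. Each of these studies replaces the spectrum by a smooth density of states, without controlling the error.

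In this paper we keep the exact spectrum. We prove that the conclusion of \cite{HL} holds at every finite size in three dimensions, and that it fails beyond a sharp width in two. We also find the exact range of validity of the semi-classical critical temperature, and the formulas that replace it outside that range. Section 2 treats the three-dimensional gas, Section 3 the two-dimensional gas, and Section 4 discusses the results.

\section{Three-dimensional system}

Consider bosons of mass $m$ in the potential $mgx$, with a hard floor at $x=0$ and period $L$ in each of the $d-1$ horizontal directions. We keep $d$ general in the formulas that will be reused. Lengths are measured in units of $\ell_g=(\hbar^2/2m^2g)^{1/3}$, and energies and $K_BT$ in units of $mg\ell_g$. If $-\alpha_j$ are the zeros of the Airy function, the energies above the ground state are
\begin{equation}
\varepsilon=b_j+\kappa|k|^2,\qquad b_j=\alpha_{j+1}-\alpha_1,\qquad \kappa=\frac{4\pi^2}{L^2},\qquad j\ge0,\quad k\in\mathbb Z^{d-1}.
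\end{equation}
The levels with $j=0$ form the lowest band, and the others form the upper bands. It is known \cite{AS,Hethcote} that $\alpha_1,\dots,\alpha_4\approx2.3381,\ 4.0879,\ 5.5206,\ 6.7867$, and that
\begin{equation}
0\le\alpha_j-\left[\tfrac{3\pi}{2}\left(j-\tfrac14\right)\right]^{2/3}=O(j^{-4/3}). \label{zeros}
\end{equation}
We shall use two further facts:
\begin{equation}
b_{j+1}-b_j\ \text{ decreases with } j,\qquad b_j\ge b_1j^{2/3}. \label{airy}
\end{equation}
The first follows from Sturm's comparison theorem. The second follows from the listed values for $j\le3$, and from $b_j\ge2.81j^{2/3}-2.34$ for $j\ge4$.

Put $a=1+2\theta$ and $f(u)=1/(e^u+1)$. The grand canonical Dunkl occupation function is \cite{Ubriaco,Merabtine,HL}
\begin{equation}
n(x)=\frac{2}{e^{2x}-1}+af(ax).
\end{equation}
The chemical potential $\mu$ enters through $y=(\alpha_1-\mu)/T>0$, which is fixed by
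\begin{equation}
N=N_0+N_e,\qquad N_0=n(y),\qquad N_e={\sum}'\,n(y+\varepsilon/T).
\end{equation}
The prime omits the ground state. As in \cite{HL}, the effective critical temperature is the one at which the saturated excited states hold all the particles:
\begin{equation}
N_c(T_c^D)=N,\qquad N_c(T)={\sum}'\,n(\varepsilon/T). \label{Tc}
\end{equation}
The solution is unique, since $N_c$ increases from $0$ to $\infty$. Its value at $\theta=0$ is $T_c^B$.

We begin with the dependence on $\theta$. We have $\partial_an(x)=\psi(ax)$, where
\begin{equation}
\psi(u)=(uf)'=f\,[1-u(1-f)],\qquad \psi'(u)=f(1-f)\,[u\tanh(u/2)-2].
\end{equation}
The function $\psi$ is positive below $u_*=1.278\ldots$, the root of $u=1+e^{-u}$, and negative above it. It decreases to a minimum at $2.399\ldots$ and then increases. The maximum of $uf(u)$ is $u_*-1$. Differentiating Eq.~\eqref{Tc} gives
\begin{equation}
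\frac{dT_c^D}{d\theta}=-\frac{2\,\mathcal D(a/T_c^D)}{N_c'(T_c^D)},\qquad \mathcal D(t)={\sum}'\,\psi(t\varepsilon). \label{der}
\end{equation}
In terms of $t=a/T_c^D$, Eq.~\eqref{Tc} reads $N=\sum'[2/(e^{2t\varepsilon/a}-1)+af(t\varepsilon)]$. The right side decreases in $t$, and increases from $0$ to $\infty$ in $a$. So, for each $N$, the map $a\mapsto t$ is an increasing bijection of $(0,\infty)$. Also, $\mathcal D$ is analytic and is negative for large $t$, so its zeros are isolated. We obtain a criterion in which $N$ does not appear:
\begin{equation}
T_c^D\text{ is strictly increasing on }\theta>-\tfrac12\quad\Longleftrightarrow\quad \mathcal D(t)\le0\ \text{ for all }t>0. \label{crit}
\end{equation}

The terms of $\mathcal D$ have both signs, and we control them by two inequalities. The first concerns a sequence $0<x_1<x_2<\cdots$ with $\sum x_je^{-x_j}<\infty$:
\begin{equation}
x_j/j\ \text{ non-increasing}\quad\Longrightarrow\quad\sum_{j\ge1}\psi(x_j)<0. \label{tower}
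\end{equation}
To prove it, integrate by parts to get $\psi(x)=-\int_x^\infty f''(u)(2x-u)\,du$. Hence
\begin{equation}
\sum_j\psi(x_j)=-\int_0^\infty f''(u)Q(u)\,du,\qquad Q(u)=\sum_{x_j<u}(2x_j-u).
\end{equation}
For $x_J<u<x_{J+1}$ and $j\le J$ we have $x_j\ge jx_{J+1}/(J+1)$, so $Q(u)\ge J(x_{J+1}-u)>0$. Since $f''>0$ for $u>0$, Eq.~\eqref{tower} follows. The positivity of $Q$ expresses the monotonicity of a normalized Riesz mean, a device familiar from spectral theory \cite{HS}. By Eq.~\eqref{airy}, the hypothesis holds for $x_j=c+tb_j$ with any $c\ge0$ and $t>0$.

The second inequality handles the lowest band:
\begin{equation}
\sum_{k\in\mathbb Z^2\setminus\{0\}}\psi(c+\tau|k|^2)<0\qquad(c\ge0,\ \tau>0). \label{lattice}
\end{equation}
It is immediate if $c+\tau\ge u_*$, so let $c,\tau<1.28$. The partial fraction expansion of $f$ gives
\begin{equation}
\psi(c+\tau|k|^2)=\frac12+\sum_{q=1,3,\dots}\sum_\pm\frac{\pm i\pi q}{\tau^2(|k|^2+z^2)^2},\qquad z^2=\frac{c\mp i\pi q}{\tau},\quad \operatorname{Re}z>0. \label{pf}
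\end{equation}
The partial sums over $q$ are bounded by $(c+\tau|k|^2)/2$, so they converge as tempered distributions. We may therefore take the Fourier transform, with kernel $e^{-2\pi ih\cdot k}$, term by term at $h\ne0$. With $w=2\pi|h|z$, the transform of $(|k|^2+z^2)^{-2}$ is
\begin{equation}
\frac{2\pi^2|h|}{z}K_1(w)\ \text{ on }\mathbb R^2,\qquad\frac{\pi}{2z^3}(1+w)e^{-w}\ \text{ on }\mathbb R. \label{ft}
\end{equation}
Set $X=(2\pi^3/\tau)^{1/2}$, so that $X>6.9$. Then $|z|\ge(\pi q/\tau)^{1/2}$ and $\operatorname{Re}w\ge X|h|\sqrt q$. For $|h|\ge1$ the Bessel function obeys $|K_1(w)|\le K_{3/2}(\operatorname{Re}w)\le0.55\,e^{-\operatorname{Re}w}$. By Poisson summation, the sum in Eq.~\eqref{lattice} equals $-\psi(c)-\pi cf(c)/\tau+\mathcal E$, where
\begin{equation}
|\mathcal E|\le0.55\frac{\sqrt2}{\pi^2}X^3\sum_{h\neq0}\sum_q|h|\sqrt q\,e^{-X|h|\sqrt q}\le0.55\frac{\sqrt2}{\pi^2}X^3e^{-X}\sum_{h\ne0}|h|^{-4}\sum_qq^{-2}<0.2 .
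\end{equation}
Here we used $e^{-Xp}\le e^{-X}p^{-X}$ for $p\ge1$, and $X^3e^{-X}<0.332$. The last two sums are $4\zeta(2)G<6.03$, with $G$ Catalan's constant, and $\pi^2/8$. On the other hand,
\begin{equation}
\psi(c)+\frac{\pi cf(c)}{\tau}\ge\psi(c)+cf(c)=f(c)+cf(c)^2\ge f(1.28)>0.21 .
\end{equation}
This proves Eq.~\eqref{lattice}.

For $d=3$, apply Eq.~\eqref{tower} to the levels $j\ge1$ at each fixed $k$, and Eq.~\eqref{lattice} to the lowest band. The result is
\begin{equation}
{\sum}'\,\psi(c+t\varepsilon)<0\qquad(c\ge0,\ t>0). \label{neg}
\end{equation}
At $c=0$ this fixes the sign in Eq.~\eqref{der}. It also controls the ground state population. Suppose $N_0\ge a$. Since $yN_0<1+(u_*-1)$, we have $ay<u_*$, and so $\partial_aN_0=\psi(ay)>0$ at fixed $y$. Eq.~\eqref{neg} gives $\partial_aN_e<0$. At fixed $N$ and $T$, therefore,
\begin{equation}
\frac{dN_0}{da}=\frac{|\partial_yN_e|\,\partial_aN_0-|\partial_yN_0|\,\partial_aN_e}{|\partial_yN_0|+|\partial_yN_e|}>0 .
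\end{equation}
We have reached the first main result. \emph{In three dimensions, for all $N,L,T>0$ and $\theta>-1/2$,}
\begin{equation}
\frac{dT_c^D}{d\theta}>0,\qquad\text{and}\qquad\frac{dN_0}{d\theta}\bigg|_{N,T}>0\ \text{ whenever }N_0\ge1+2\theta. \label{main3}
\end{equation}

Next, we evaluate the critical temperature. In all the asymptotic formulas below, $\theta$ is fixed and $L\ge1$ is arbitrary. The constants $C$ and those in $O(\cdot)$ depend only on $\theta$. From the definition of $n$,
\begin{equation}
|n^{(i)}(x)|\le\frac{Ce^{-x/C}}{x^{i+1}}\ \ (0\le i\le4),\qquad\left|n(x)-\frac1x\right|\le C\min\left(1,\frac1x\right). \label{nb}
\end{equation}
Also $|n'|/n\le C(1+1/x)$, which gives
\begin{equation}
n(x)\,e^{-Cy(1+1/x)}\le n(x+y)\le n(x). \label{shift}
\end{equation}
For $s>1$ we write
\begin{equation}
G_s=\frac1{\Gamma(s)}\int_0^\infty x^{s-1}n(x)\,dx=\zeta(s)\left[2^{1-s}+(1-2^{1-s})a^{1-s}\right].
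\end{equation}

Let $r=d-1\in\{1,2\}$, $F_b(p)=n((b+|p|^2)/T)$ and $I(b)=(2\pi)^{-r}\int F_b\,d^rp$. By Eq.~\eqref{nb}, $\int|\Delta^2F_b|\,d^rp\le CTb^{r/2-3}$. Poisson summation then gives $\sum_kF_b(2\pi k/L)=L^rI(b)+O(Tb^{r/2-3})$. These errors are summable over $b=b_j$, $j\ge1$. Since $b_1>1$, the upper bands contribute to $N_c$ the amount
\begin{equation}
N_{\rm up}=-L^r\int_1^\infty M(b)I'(b)\,db+O(T),\qquad M(b)=\#\{j\ge1:b_j\le b\}. \label{up}
\end{equation}
Put $\Phi(b)=\frac{2}{3\pi}(b+\alpha_1)^{3/2}-\frac34$. By Eq.~\eqref{zeros}, $M-\lfloor\Phi\rfloor$ is bounded and integrable on $[1,\infty)$. The sawtooth $\lfloor\Phi\rfloor-\Phi+\frac12$ has a bounded primitive, because $1/\Phi'$ decreases. Thus
\begin{equation}
M(b)=\frac{2}{3\pi}b^{3/2}+\frac{\alpha_1}{\pi}b^{1/2}-\frac54+S(b)+O(b^{-1/2}), \label{M}
\end{equation}
where $S$ and its primitive are bounded.

For $d=3$ we have $-I'(b)=n(b/T)/4\pi$. In the first two terms of Eq.~\eqref{M}, the integration can be extended to $b=0$ at a cost $O(T)$. The constant term involves $\int_1^\infty n(b/T)\,db=T\ln(1+T)+O(T)$. The last two terms give $O(T)$, after an integration by parts in the case of $S$.

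For the lowest band, put $\lambda=T/\kappa$. For $E\ge1$ there are $\pi E+O(\sqrt E)$ lattice points with $0<|k|^2\le E$. Partial summation gives $\sum_{k\ne0}n(|k|^2/\lambda)=\pi\lambda\ln(1+\lambda)+O(\lambda)$. Adding the two parts, we find \emph{for all $T>0$ and $L\ge1$}
\begin{equation}
N_c(T)=\frac{L^2T}{4\pi}\left[\frac{G_{5/2}T^{3/2}+\alpha_1G_{3/2}T^{1/2}}{2\sqrt\pi}+\ln(1+L^2T)-\frac54\ln(1+T)+O(1)\right]. \label{N3}
\end{equation}
The first term alone gives the semi-classical temperature $T_{sc}$, whose dependence on $\theta$ is that of Eq.~\eqref{HL}. We set
\begin{equation}
T_{sc}=\left(\frac{8\pi^{3/2}N}{G_{5/2}L^2}\right)^{2/5},\qquad\bar T=\frac T{T_{sc}},\qquad\xi_3=\frac{2\sqrt\pi\,\ln N}{G_{5/2}T_{sc}^{3/2}} .
\end{equation}

Fix $\delta\in(0,1]$, let $N\to\infty$, and choose $T$ so that $N_c(T)=\delta N$. Since $T\le L^2T$, Eq.~\eqref{N3} forces $L^2T\to\infty$. Then $W=T^{3/2}+\ln(1+L^2T)$ diverges, and the remaining terms in the bracket are $O(W^{1/3})$. It follows that $\ln N=\ln(1+L^2T)+O(\ln W)$, and hence
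\begin{equation}
\bar T^{5/2}+\xi_3\bar T=\delta+o(1). \label{delta}
\end{equation}
Taking $\delta=1$, we obtain \emph{uniformly in $L\ge1$}
\begin{equation}
\left(\frac{T_c^D}{T_{sc}}\right)^{5/2}+\xi_3\,\frac{T_c^D}{T_{sc}}=1+o(1). \label{T3}
\end{equation}
So $T_c^D/T_{sc}\to1$ if and only if $\xi_3\to0$, that is, $L^2(\ln N)^{5/3}/N\to0$. In that regime Eq.~\eqref{N3} gives the sharper formula
\begin{equation}
T_c^D=T_{sc}-\frac{2\alpha_1G_{3/2}}{5G_{5/2}}+O\!\left(T_{sc}^{-1/2}\ln N\right).
\end{equation}

We turn to the condensate fraction. Take any sequence of systems with $N\to\infty$, and pass to a subsequence on which $N_0/N\to\nu$. We claim that $\max(0,1-N_c/N)\to\nu$. If $\nu=0$, this follows from $N_0\ge N-N_c$.

If $\nu>0$, then $Ny\to1/\nu$. Suppose that $L^2T\ge\gamma N$ along a further subsequence, for some $\gamma>0$. Mode $k$ of the lowest band would then hold a limiting fraction of at least $(1/\nu+4\pi^2|k|^2/\gamma)^{-1}$. These fractions have an infinite sum over $\mathbb Z^2$, which is impossible. Hence $L^2T=o(N)$. All excited levels satisfy $\varepsilon\ge L^{-2}$, so Eq.~\eqref{shift} gives $N_e=(1+o(1))N_c$. This proves the claim.

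Both $N_c/N$ and $\bar T^{5/2}+\xi_3\bar T$ increase with $T$. Applying Eq.~\eqref{delta} on an arbitrarily fine finite grid of values of $\delta$, we conclude that, \emph{uniformly in $T>0$ and $L\ge1$,}
\begin{equation}
\frac{N_0}{N}=\max\left(0,\ 1-\bar T^{5/2}-\xi_3\bar T\right)+o(1). \label{F3}
\end{equation}

\section{Two-dimensional system}

For $d=2$ we first find the critical temperature and the condensate fraction, and then the dependence on $\theta$. Now
\begin{equation}
I(b)=\frac1{2\pi}\int_b^\infty\frac{n(E/T)}{\sqrt{E-b}}\,dE\le\frac{CT}{\sqrt b}.
\end{equation}
The bounded terms of Eq.~\eqref{M} contribute $O(LI(1))=O(LT)$ to Eq.~\eqref{up}. We integrate the other two by parts, and use
\[
\int_0^E\frac{b^{1/2}\,db}{\sqrt{E-b}}=\frac{\pi E}2,\qquad\int_1^E\frac{b^{-1/2}\,db}{\sqrt{E-b}}=\pi+O(E^{-1/2}).
\]
This yields
\begin{equation}
N_{\rm up}=\frac{L}{4\pi}\left[G_2T^2+\alpha_1T\ln(1+T)+O(T)\right]. \label{up2}
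\end{equation}
By Eq.~\eqref{nb}, the lowest band gives $\sum_{k\ne0}n(k^2/\lambda)=2\zeta(2)\lambda+O(\sqrt\lambda)$. Therefore, \emph{for all $T>0$ and $L\ge1$,}
\begin{equation}
N_c(T)=\frac{G_2LT^2}{4\pi}+\frac{L^2T}{12}+\frac{\alpha_1}{4\pi}LT\ln(1+T)+O\!\left(LT+L\sqrt T\right). \label{N2}
\end{equation}

Let $P$ be the sum of the first two terms. Then $LT\le CP^{2/3}$, $L\sqrt T\le CP^{1/2}$ and $T\le12P$. Hence $P(T_c^D)=N+O(N^{2/3}\ln N)$ for large $N$. Solving this quadratic equation gives, \emph{uniformly in $L\ge1$,}
\begin{equation}
T_c^D=T_{sc}\left(\sqrt{1+\xi_2^2}-\xi_2\right)\left[1+O\!\left(\frac{\ln N}{N^{1/3}}\right)\right], \label{T2}
\end{equation}
where now
\begin{equation}
T_{sc}=\left(\frac{4\pi N}{G_2L}\right)^{1/2},\qquad\xi_2^2=\frac{1+2\theta}{1+\theta}\,\eta,\qquad\eta=\frac{L^3}{24\pi N}.
\end{equation}
In particular, $T_c^D/T_{sc}\to1$ if and only if $L^3/N\to0$. With the same relative error,
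\begin{equation}
\frac{T_c^D}{T_c^B}\simeq\frac{\sqrt{1+\eta}+\sqrt\eta}{\sqrt{\frac{1+\theta}{1+2\theta}+\eta}+\sqrt\eta}. \label{ratio2}
\end{equation}
This reduces to Eq.~\eqref{HL} at $\eta=0$, and tends to $1$ as $\eta\to\infty$.

For the condensate fraction, put $\bar T=T/T_{sc}$, $\sigma=L^2T/4N$ and
\begin{equation}
H(\nu,\sigma)=\sum_{k\in\mathbb Z}\frac1{1/\nu+\pi^2k^2/\sigma}=\sqrt{\sigma\nu}\,\coth\sqrt{\sigma/\nu}.
\end{equation}
With $H(\nu,0)=\nu$ and $H(0,\sigma)=0$, this function is continuous, and it is strictly increasing in $\nu$. We show that, \emph{as $N\to\infty$, uniformly in $T>0$ and $L\ge1$,}
\begin{equation}
\frac{N_0}N=\nu+o(1),\qquad\text{where}\quad H(\nu,\sigma)=\max(0,1-\bar T^2). \label{F2}
\end{equation}
Since $N_0$ decreases with $T$ at fixed $N$, it suffices to treat $\bar T\le1$. Pass to a subsequence on which $(N_0/N,\sigma,\bar T)\to(\nu_\infty,\sigma_\infty,\bar T_\infty)$.

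If $\sigma_\infty=\infty$, then $\nu_\infty=0$, for otherwise every fixed mode of the lowest band would hold the same positive fraction $\nu_\infty$. The root in Eq.~\eqref{F2} also tends to zero, because $\nu\le1/\sigma$.

If $\sigma_\infty<\infty$, mode $k\neq0$ of the lowest band holds a fraction of at most $C\sigma/k^2$. By dominated convergence, the fraction in the whole band tends to $H(\nu_\infty,\sigma_\infty)$. Both $L^2T/N$ and $LT^2/N$ are bounded, so Eq.~\eqref{up2} gives $N_{\rm up}/N\to\bar T_\infty^2$. When $\nu_\infty>0$, we have $y(1+T)\to0$, and by Eq.~\eqref{shift} the upper bands hold $(1+o(1))N_{\rm up}$ particles. When $\nu_\infty=0$, they must hold $N-o(N)$ particles, which forces $\bar T_\infty=1$. In both cases $H(\nu_\infty,\sigma_\infty)=1-\bar T_\infty^2$, and Eq.~\eqref{F2} follows.

It remains to decide when $T_c^D$ increases with $\theta$. Put $\tau=\kappa t$, $v=tb_1$ and $L_0=2\pi/\sqrt{b_1}\approx4.75$. Then
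\begin{equation}
\mathcal D(t,L)=\sum_{j\ge0}\sum_{k\in\mathbb Z}\psi(tb_j+\tau k^2)-\frac12,\qquad\frac{L^2}{L_0^2}=\frac v\tau. \label{D2}
\end{equation}
We determine the sign of $\mathcal D$ in four steps.

First, $\mathcal D<0$ for $L\le L_0$. In this case $\kappa\ge b_1$. For $k\ne0$, the sequence $x_0=0$, $x_j=t(\kappa k^2+b_{j-1})$ has non-increasing increments, so Eq.~\eqref{tower} applies to it. For $k=0$ it applies to $x_j=tb_j$. These sequences exhaust the excited levels.

Second, $\mathcal D>0$ at $L=12$ and $\tau=0.9$, where $v>5.7$. We have $\psi(0.9)>0.104$, $\psi(3.6)>-0.067$, and $-\psi(u)\le(u-1)e^{-u}$ for $u\ge1$. The excited levels of the lowest band thus contribute more than $2(0.104-0.067-0.003)=0.068$. For $u\ge5.7$ we have $-\psi(u)\le0.016\,e^{-0.78(u-5.7)}$. By Eq.~\eqref{airy}, the upper bands subtract at most
\begin{equation}
0.016\sum_{k\in\mathbb Z}e^{-0.7k^2}\sum_{j\ge1}e^{-4.4(j^{2/3}-1)}<0.016\times2.2\times1.1<0.04 .
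\end{equation}

Third, suppose that $L\ge L_0$ and $\mathcal D(t,L)\ge0$. We claim that for every $L'$ slightly larger than $L$ there is a $t'$ with $\mathcal D(t',L')>\mathcal D(t,L)$.

If $v\ge2.4$, increase $t$ at fixed $\tau$, which increases $L$. The terms with $j=0$ do not change and all the others increase, so the claim holds.

Now let $v<2.4$. At each $k$, the sum over $j\ge1$ is negative by Eq.~\eqref{tower}. So $\mathcal D\ge0$ requires $\tau<1.28$. If $\tau\ge1$, then $4\tau\in[4,5.12]$ and, since $v\ge\tau$, also $\tau+v\in[2,3.68]$. Dropping negative terms and negative sums, we would get
\begin{equation}
\mathcal D\le2\left[\psi(\tau)+\psi(4\tau)+\psi(\tau+v)\right]<2\,[0.073-0.024-0.063]<0 .
\end{equation}
Hence $\tau<1$, and $X=(2\pi^3/\tau)^{1/2}>7.87$.

In this remaining case we vary $L$ at fixed $t$. Apply Poisson summation in $k$ to Eq.~\eqref{D2}, using Eqs.~\eqref{pf} and \eqref{ft} with $c=tb_j$. The terms with $h=0$ are proportional to $L$, and so are $\tau^{-2}z^{-3}$ and $w$. The operator $L\partial_L-1$ therefore removes the terms with $h=0$, and replaces $(1+w)e^{-w}$ by $-w^2e^{-w}$ in the others. Thus
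\begin{equation}
\left|L\,\partial_L\mathcal D-\mathcal D-\tfrac12\right|\le\frac{2\sqrt2}{\pi}X^3\sum_{h\ge1}\sum_{q=1,3,\dots}h^2\sqrt q\,\sum_{j\ge0}e^{-\operatorname{Re}w}. \label{LD}
\end{equation}
Here $w^2=h^2(L^2b_j\mp2iqX^2)$ and $L^2b_j\ge4\pi^2j^{2/3}$. With $Y=h\sqrt q\,X$, this gives
\[
(\operatorname{Re}w)^2=\tfrac12\left(|w^2|+\operatorname{Re}w^2\right)\ge Y^2+2\pi^2j^{2/3}.
\]
Comparing the sum over $j\ge1$ with an integral and using the Cauchy-Schwarz inequality, we find
\begin{align}
e^{Y}\sum_{j\ge0}e^{-\operatorname{Re}w}&\le1+\int_0^\infty e^{-p}\left(\frac{2Yp+p^2}{2\pi^2}\right)^{3/2}dp\notag\\
&\le1+\frac{4\sqrt{(Y+1)(Y^2+3Y+3)}}{(2\pi^2)^{3/2}}\le0.104\,Y^{3/2}.
\end{align}
The last bound holds at $Y=7.87$, and hence for all larger $Y$. We use $e^{-Y}\le e^{-X}(h\sqrt q)^{-X}$ as before. The right side of Eq.~\eqref{LD} is then at most
\begin{equation}
0.104\,\frac{2\sqrt2}{\pi}\,X^{9/2}e^{-X}\sum_{h\ge1}h^{-4}\sum_{q=1,3,\dots}q^{-5/2}<0.094\times4.12\times1.2<0.47 .
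\end{equation}
So $L\,\partial_L\mathcal D>\mathcal D+0.03>0$, and the claim holds with $t'=t$.

Fourth, fix any $L_1>12$ and let $L\in[L_0,L_1]$. Uniformly on this interval, $\mathcal D<0$ for large $t$. The same is true for small $t$. Indeed, by Eq.~\eqref{zeros} the number of levels below $E$ is asymptotic to $LE^2/8\pi$, so
\[
t^2\mathcal D\to\frac L{4\pi}\int_0^\infty u\,\psi(u)\,du=-\frac{\pi L}{48}\qquad(t\to0).
\]
Thus $\mathcal D<0$ outside a fixed compact interval of $t$. Let $\mathcal F(L)$ be the maximum of $\mathcal D$ over that interval. It is continuous, with $\mathcal F(L_0)<0<\mathcal F(12)$. Let $L_*$ be its first zero. By the third step, for $L>L_*$ the maximum of $\mathcal F$ on $[L_*,L]$ can be attained only at $L$. Hence $\mathcal F(L)>0$.

Since $L_1$ is arbitrary, the criterion \eqref{crit} gives the second main result. \emph{There is a constant $L_*$ with $4.7<L_*<12$ such that, in two dimensions and for every $N>0$,}
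\begin{equation}
T_c^D\text{ is strictly increasing on }\theta>-\tfrac12\quad\Longleftrightarrow\quad L\le L_*. \label{main2}
\end{equation}
\emph{For $L>L_*$ it is strictly decreasing on some interval of $\theta$.}

The decrease can occur at any prescribed $\theta$. Let $\tau\le1$. The lowest band in Eq.~\eqref{D2} is a Riemann sum of a function of bounded variation. It equals $J\tau^{-1/2}+O(1)$, where
\[
J=\int_{\mathbb R}\psi(p^2)\,dp=\frac12\int_{\mathbb R}f(p^2)\,dp>0 .
\]
Since $|\psi(u)|\le Ce^{-u/2}$, the upper bands contribute at most $C\tau^{-1/2}\sum_{j\ge1}e^{-tb_j/2}$ in modulus. So there are constants $t_1,\tau_1>0$ such that $\mathcal D>0$ whenever $t\ge t_1$ and $\tau\le\tau_1$. At $t=a/T_c^D$, these conditions read $N_c(a\kappa/\tau_1)\le N\le N_c(a/t_1)$. By Eq.~\eqref{N2}, as $L\to\infty$ the lower limit stays bounded and the upper one grows like $L^2$. \emph{For each $\theta>-1/2$ there is therefore a constant $C_\theta$ such that}
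\begin{equation}
\frac{dT_c^D}{d\theta}<0\qquad\text{whenever}\qquad C_\theta\le N\le\frac{L^2}{C_\theta}. \label{rev}
\end{equation}

\section{Discussions and Conclusion}

The semi-classical law \eqref{HL} predicts the same trend in two and three dimensions, but the exact spectrum separates them. In three dimensions, Eq.~\eqref{main3} shows that the trend holds at every finite size. In two dimensions, Eq.~\eqref{main2} shows that it holds for all $\theta$ only in containers at most $L_*$ wide. Moreover, the range in Eq.~\eqref{rev} contains the ordinary limit $L\to\infty$ at fixed $N/L$ and fixed $g$. There the trend is reversed at every $\theta$, including the values $-1/2<\theta\le1/2$ singled out in \cite{Benarous}.

The difference comes from the lowest band. For a density of states $E^{s-1}$, the term $af(ax)$ in the occupation function holds a number of particles proportional to $a^{1-s}$. The lowest band has $s=1/2$ in two dimensions, so its capacity grows with $\theta$ and lowers $T_c^D$. In three dimensions it has the borderline value $s=1$, and the lattice inequality \eqref{lattice} decides the sign.

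The proof of Eq.~\eqref{main3} used only Eq.~\eqref{neg}, so it extends to two other systems. For the one-dimensional gas under gravity, Eq.~\eqref{neg} is a case of Eq.~\eqref{tower}. For a harmonic trap, sort the excited states by their first nonzero quantum number. This splits the spectrum into sequences $c+j\hbar\omega_i$, $j\ge1$, with $c\ge0$, and Eq.~\eqref{tower} applies to each. Thus Eq.~\eqref{main3} holds exactly in every anisotropic harmonic trap of any dimension. For such traps the growth of $T_c^D$ had been obtained from a smooth density of states \cite{Hocine2,Benarous}.

Eqs.~\eqref{T3}, \eqref{F3}, \eqref{T2} and \eqref{F2} give the critical temperature and the condensate fraction for all widths $L\ge1$. As $\xi_3$ or $\xi_2$ tends to zero, they return the temperature ratios and condensate fractions of \cite{HL}. At fixed $g$ and fixed $N/L^{d-1}$ they give $T_c^D\to0$, which extends the absence of BEC found in \cite{Cavalcanti} to every $\theta$. For undeformed bosons, the spreading of a condensate over a band is a known mechanism \cite{BL,Berg,BZ}. What these formulas add is the dependence on $\theta$ and the uniformity in $L$ and $T$.

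Our results concern the grand canonical ensemble, periodic horizontal boundaries, and the definition \eqref{Tc} of the critical temperature used in \cite{HL}. That temperature is an effective one: in two dimensions with $L^3$ of order $N$, Eq.~\eqref{F2} shows that the ground state starts to fill at $T_{sc}$, above $T_c^D$. Hard side walls, and the alternative definition by the maximum of the specific heat, are not treated here.

\section*{Data Availability Statements}
No data were generated. The decimal constants in the proofs are tabulated values or direct evaluations of the displayed expressions.

\end{document}
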